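\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\na{\nabla}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\N{{\cal N}}
\def\F{{\cal F}}
\def\kk{\hat{k}}

\begin{document}

\centerline{\large\bf Microscopic entropy of evolving trapping horizons and null surfaces}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iofa's calculation of the microscopic entropy of the FRW trapping horizon requires a Killing vector which is null on the horizon. We show that such a vector exists only in de Sitter space, and we replace it by diffeomorphisms which preserve a null hypersurface and the space-time volume element. On any closed cut of any null hypersurface, without symmetry or field equations, the bracket of their charges yields a twisted Virasoro--Kac--Moody algebra. We calculate its central terms and zero modes exactly. The warped Cardy formula gives $A/4G$ for every normalization of the null generator if and only if the cut is marginal. This covers the trapping horizon of the FRW metric with any scale factor and any spatial curvature. On an expanding null surface the same formula gives the dynamical entropy $(A-V\,dA/dV)/4G$, where $V$ is the dressing time. For a perturbed event horizon this is the entropy of Hollands, Wald and Zhang.
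\end{abstract}

\section{Introduction}

The entropy $A/4G$ of a stationary black hole \cite{bh} can be recovered from symmetry. In 2+1 dimensions the asymptotic symmetries form two Virasoro algebras, and the Cardy formula reproduces the area law \cite{btz}. Carlip moved this argument to a Killing horizon in any dimension \cite{carlip}, and Majhi and Padmanabhan gave an off-shell version based on the Noether current \cite{mp}.

Later work on stationary horizons changed the generators and the algebra. Two Virasoro algebras were found at the Kerr horizon \cite{hhps} and at general axisymmetric Killing horizons \cite{chen,cs}. A Virasoro algebra with a $U(1)$ current also has a Cardy formula, the warped Cardy formula of Detournay, Hartman and Hofman \cite{dhh}. A twisted form of this algebra appears in three-dimensional Rindler space \cite{adgo}. Aggarwal, Castro and Detournay used the warped formula for the Kerr black hole, and suggested that it might extend to dynamical situations \cite{acd}.

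In cosmology and in gravitational collapse the Killing horizon is replaced by the trapping horizon \cite{hayward}. It is foliated by marginal surfaces, on which one null expansion vanishes. Here less is known. Iofa calculated the microscopic entropy of the FRW trapping horizon by finding a Killing vector null on it, and succeeded for the flat de Sitter metric \cite{iofa}. Majhi treated metrics conformal to static ones \cite{majhi}. Chakraborty, Bhattacharya and Padmanabhan obtained the entropy $1/4G$ per unit area of a generic null surface \cite{cbp}. Their result does not contain the expansion, so it does not distinguish a marginal surface from any other.

Thermodynamics does make this distinction. Hollands, Wald and Zhang showed that the entropy of a perturbed event horizon is $A/4G$ corrected by a term linear in the expansion. To first order it equals the area of the apparent horizon divided by $4G$ \cite{hwz}. Related non-perturbative entropies were constructed as Noether charges in \cite{rb,cfl,sst}. We know of no derivation of this correction from a Cardy formula.

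In this paper we obtain the area law for trapping horizons and the dynamical correction from one calculation. We consider vector fields which are tangent to a null hypersurface and preserve the volume element on it. For any metric and any closed cut we find a Virasoro--Kac--Moody algebra of such fields. Its warped Cardy entropy is
\be\label{main}
S=\frac{A}{4G}\left(1-\frac{\bar\theta}{\bar\mu}\right),\qquad
\mu=\kappa+\frac{d-1}{d}\,\theta .
\ee
Here $d$ is the dimension of the cut, $\theta$ and $\kappa$ are the expansion and the inaffinity of the null generator, and a bar is the average over the cut. Eq.~(\ref{main}) is exact if the rotation contained in the algebra carries no angular momentum, which can always be arranged for $d\geq2$. The exact result for any angular momentum is (\ref{x}). For a marginal surface it is always $A/4G$, with no parameter to adjust.

The algebra is derived exactly. As in \cite{mp,acd,iofa}, its brackets are evaluated on the given metric, and reading the Cardy formula as a count of states assumes that a quantum theory with this algebra exists. We state this assumption in Sect.~4.2.

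In Sect.~2 we find all FRW metrics to which the method of \cite{iofa} applies. In Sect.~3 we calculate the bracket of charges at a null surface. In Sect.~4 we obtain the algebra and the entropy. The Appendix contains the longer calculation and two checks against known results.

\section{Killing vectors in FRW space-time}

We write the FRW metric as
\be\label{frw}
ds^2=-dt^2+a^2(t)\left(d\psi^2+r^2(\psi)\,d\Omega^2\right),
\ee
where $r=\sin\psi,\ \psi,\ \sinh\psi$ for $k=1,0,-1$. We put $H=\dot a/a$. The trapping horizon is at
\be\label{th}
r'^2=\dot a^2r^2,\qquad\mbox{or}\qquad r^{-2}=\dot a^2+k .
\ee

Suppose that during an interval of time a Killing vector $\chi$ of the metric $-dt^2+a^2d\psi^2$ is null on the curve (\ref{th}). The construction of \cite{carlip,iofa} also needs non-zero surface gravity, that is $\na_a\chi^2\neq0$ on this curve. Since $\chi^a\na_a\chi^2=0$, the vector $\chi$ is tangent to the curve. Hence the curve is null, $a^2\dot\psi^2=1$.

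The vector $\chi$ has $\chi^t\neq0$ and preserves the two-dimensional curvature $2\ddot a/a$. Therefore
\be
\ddot a=C_1a,\qquad \dot a^2+k=C_1a^2+C_2
\ee
with constant $C_1$ and $C_2$. Differentiating (\ref{th}) along the curve, we have $r'\dot\psi=-C_1a\dot a\,r^3$. Squaring and using (\ref{th}) again, we obtain
\be
\dot a^2\left[(C_1a^2+C_2)^2-C_1^2a^4\right]=0 .
\ee
The scale factor is not constant, because then $\psi$ would be constant and the curve timelike. So the square bracket vanishes for a continuum of values of $a$, and $C_2=0$. Thus $\ddot a/a=H^2+k/a^2=C_1>0$, which is de Sitter space.

Conversely, consider the vector
\be\label{kod}
\chi=r'\,\pa_t-Hr\,\pa_\psi,\qquad \chi^2=-1+(\dot a^2+k)r^2 .
\ee
It is null on (\ref{th}). The $tt$ and $\psi\psi$ Killing equations hold identically. The $t\psi$ equation is $\dot H=k/a^2$, which holds in de Sitter space.

To conclude, {\it a Killing vector null on the FRW trapping horizon, with non-zero surface gravity, exists if and only if the space-time is de Sitter.} All three values of $k$ occur, which corrects the statement in \cite{iofa} that $k=\pm1$ are excluded. In each case the horizon area is constant, so an evolving horizon needs another method.

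\section{Volume-preserving diffeomorphisms at a null surface}

Let $\N$ be a null hypersurface in a space-time of dimension $d+2$, and let $\Sigma$ be a closed spacelike cut of $\N$ with area $A$. Only a small neighborhood of $\Sigma$ is used. We choose a time $v$ on $\N$ which vanishes on $\Sigma$, and coordinates $y^i$ constant along the generators. In Gaussian null coordinates $\N$ is at $\rho=0$ and
\be\label{gnc}
ds^2=2\,dv\,d\rho-2\rho\,\kappa\,dv^2-4\rho\,\omega_i\,dv\,dy^i+q_{ij}\,dy^idy^j .
\ee
The functions $\kappa$, $\omega_i$ and $q_{ij}$ depend on all the coordinates.

From now on a dot is $\pa_v$, $D_i$ is the covariant derivative of $q_{ij}$, and $\oint$ stands for $\int_\Sigma d^dy\sqrt q$. On $\N$ the generator $\ell=\pa_v$ satisfies
\be
\na_v\ell=\kappa\,\ell,\qquad \na_i\ell=\omega_i\,\ell+\theta_i^{\,j}\pa_j,\qquad
\theta_{ij}=\tfrac12\dot q_{ij}=\sigma_{ij}+\frac{\theta}{d}\,q_{ij},
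\ee
where $\sigma_{ij}$ is the shear. We write $\sigma^2=\sigma_{ij}\sigma^{ij}$. The combination $\mu$ in (\ref{main}) is the momentum conjugate to the area in the canonical description of null surfaces \cite{hf,cfl}.

We consider vector fields which satisfy
\be\label{bc}
\xi^\rho=0,\qquad \na_a\xi^a=0\qquad\mbox{on }\N .
\ee
These are two properties of the Killing vector of a Killing horizon which can be imposed in any metric. They are preserved by the Lie bracket. Writing $\xi=f\pa_v+Y^i\pa_i$ on $\N$, we can express the second condition as
\be\label{W}
\pa_\rho\xi^\rho=-\dot f-\theta f-D\cdot Y .
\ee
Thus $f$ and $Y^i$ are arbitrary, and (\ref{bc}) only restricts the extension of $\xi$ off $\N$.

The Noether potential, current and charge of Einstein gravity are
\be
Q^{ab}=\frac{\na^a\xi^b-\na^b\xi^a}{16\pi G},\qquad J^a=\na_bQ^{ab},\qquad Q[\xi]=\oint Q^{\rho v} .
\ee
The current through $\N$ is $J=\ell_aJ^a$. Part of it is the energy and momentum carried across $\N$ by matter and gravitational waves,
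\be\label{flux}
8\pi G\,\F[\xi]=R_{ab}\ell^a\xi^b+\sigma^2f+\sigma^{ij}D_iY_j .
\ee
We subtract this part, $\hat J=J-\F$, and define the bracket
\be\label{Om}
\Omega(\xi_1,\xi_2)=Q\big[[\xi_1,\xi_2]\big]-\oint\left(f_1\hat J[\xi_2]-f_2\hat J[\xi_1]\right).
\ee

With $J$ in place of $\hat J$ this is, up to sign, the central term of \cite{mp,iofa}. In vacuum it is then also the Iyer--Wald variation \cite{iw} of the charge of $\xi_1$ under $\xi_2$. The subtraction of $\F$ follows the treatment of radiation in \cite{wz}. On a spherically symmetric null surface $\F$ is proportional to $f$ and cancels in (\ref{Om}), so for the FRW metric the subtraction has no effect.

In the Appendix we show that for vector fields obeying (\ref{bc})
\be\label{key}
8\pi G\,\Omega=\oint\left\{\omega\cdot[Y_1,Y_2]-\theta f_{12}
+Y_1\cdot D(\dot f_2+\mu f_2)-Y_2\cdot D(\dot f_1+\mu f_1)\right\}.
\ee
Here $[Y_1,Y_2]$ is the Lie bracket on $\Sigma$, and
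\be
f_{12}=f_1\dot f_2+Y_1\cdot Df_2-(1\leftrightarrow2)
\ee
is the $v$ component of $[\xi_1,\xi_2]$. Eq.~(\ref{key}) is an identity for every metric. Charges of general vector fields tangent to a null boundary were studied in \cite{cs,hf,adami}. In our case, because of (\ref{W}), the bracket depends only on the values of the vector fields on $\N$.

\section{Virasoro--Kac--Moody algebra and Cardy formula}

\subsection{The algebra}

We call $\phi\sim\phi+2\pi$ an {\it angle} on $\Sigma$ if it has two properties. First, an open subset of full area in $\Sigma$ is a product $S^1\times Z$, with area element $d\phi\,d\nu(z)$. Second, the vector $\pa_\phi$ is bounded. The azimuth on a round sphere is an example. We do not require $\pa_\phi$ to be a Killing vector. We put
\be
j=\bar\omega_\phi=\frac1A\oint\omega_\phi ,
\ee
so that $-jA/8\pi G$ is the angular momentum of $\Sigma$.

In the Appendix we show that every $\Sigma$ has an angle, and that for $d\geq2$ it has one with $j=0$. As in \cite{carlip,hhps,acd}, the modes $e^{in\phi}$ are not defined on the axis. Integrals are taken first over $\phi$ and then over $Z$. All our integrations by parts are along the closed $\phi$ circles, so they produce no boundary terms.

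We carry $\phi$ along the generators and replace $\rho$ by the coordinate
\be
X=\int_0^\rho d\rho'\,\frac{\sqrt{q(v,\rho',y)}}{\sqrt{q(0,0,y)}} .
\ee
The space-time volume element becomes $dv\,dX\,d\phi\,d\nu$. For periodic functions $T$ and $f$ of $u=\phi+v$ we define
\be\label{xi}
\xi(T,f)=T(u)\,\pa_\phi+f(u)\,(\pa_v-\pa_\phi)-T'(u)\,X\pa_X .
\ee
These fields are smooth across $\N$, tangent to it and divergence-free. Since $\pa_v-\pa_\phi$ and $X\pa_X$ annihilate $u$, they close exactly:
\be\label{lie}
[\xi_1,\xi_2]=\xi(T_{12},f_{12}),\qquad T_{12}=T_1T_2'-T_2T_1',\qquad f_{12}=T_1f_2'-T_2f_1' .
\ee
On the Kerr horizon, for a particular $v$, they reduce to the vector fields of \cite{acd} written in another basis.

We substitute in (\ref{key}) $\dot f=f'$ and $Y=h\,\pa_\phi$, where $h=T-f$. On $\Sigma$ a prime is $\pa_\phi$. We also write $\mu=\omega_\phi+g$. After one integration by parts, the terms with $\omega_\phi$ are
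$$
\omega_\phi(h_1h_2'-h_1'f_2)-(1\leftrightarrow2)=\omega_\phi(T_{12}-f_{12}).
$$
The terms with $g$ are $h_1(gf_2)'-(1\leftrightarrow2)$. The term $f_1f_2''-f_2f_1''$ is a total derivative. Collecting these, we obtain
\begin{align}
8\pi G\,\Omega=\oint\Big\{&\omega_\phi T_{12}+(g-\omega_\phi-\theta)f_{12}+T_1f_2''-T_2f_1''\nonumber\\
&-g\,(f_1f_2'-f_2f_1')+g'\,(T_1f_2-T_2f_1)\Big\}.\label{OmT}
\end{align}

The form $\Omega$ defines a central extension of (\ref{lie}) if it obeys the Jacobi identity, $\Omega([\xi_1,\xi_2],\xi_3)+\mbox{cyclic}=0$. For the three vectors $\xi(1,0)$, $\xi(0,1)$ and $\xi(0,f)$ this identity is $\oint gf''=0$. So the average of $g$ over $Z$ must be a constant $\gamma$:
\be\label{adm}
\oint(\mu-\omega_\phi)\,e^{in\phi}=\gamma A\,\delta_{n,0},\qquad \gamma=\bar\mu-j .
\ee

Condition (\ref{adm}) is also sufficient. It removes the last term of (\ref{OmT}) and allows us to replace $g$ by $\gamma$. The first two terms are linear in $[\xi_1,\xi_2]$ and obey the identity trivially. The remaining terms obey it because
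\begin{align*}
\int d\phi\;T_{12}f''&=\int d\phi\,\left[T_1(T_2f')''-T_2(T_1f')''\right],\\
0&=\int d\phi\,\left[Tf_1'f_2'+f_1(Tf_2')'\right].
\end{align*}

Eq.~(\ref{adm}) restricts only the choice of time. The change
\be\label{shift}
v\to v+\tfrac12 b(y)\,v^2
\ee
leaves $\ell$, $\theta$ and $\omega_i$ unchanged on $\Sigma$, and replaces $\mu$ by $\mu-b$. Taking $b=\mu-\omega_\phi-\gamma$, we satisfy (\ref{adm}) for any normalization of $\ell$ on $\Sigma$ and any value of $\gamma$.

Let $L_n$ and $P_n$ be the generators of $\xi(e^{inu},0)$ and $\xi(0,e^{inu})$, with the commutator given by $i\Omega$. From (\ref{OmT}) we find
\begin{align}
[L_m,L_n]&=(m-n)L_{m+n},\nonumber\\
[L_m,P_n]&=-nP_{m+n}-i\lambda m^2\,\delta_{m+n,0},\label{alg}\\
[P_m,P_n]&=\tfrac12\kk\,m\,\delta_{m+n,0},\nonumber
\end{align}
with the central terms
\be\label{cent}
\lambda=\frac{A}{8\pi G},\qquad \kk=-4\gamma\lambda .
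\ee
The values of the generators on the given metric are
\be\label{LP}
L_n=\frac1{8\pi G}\oint\omega_\phi\,e^{in\phi},\qquad
P_n=\frac1{8\pi G}\oint(\gamma-\omega_\phi-\theta)\,e^{in\phi}.
\ee
These values are read from the bracket. No constants can be added to them without changing the form of (\ref{alg}). In particular, the zero modes are
\be\label{zero}
L_0=\lambda j,\qquad P_0=\lambda p,\qquad p=\gamma-j-\bar\theta .
\ee

Thus {\it every closed cut of a null hypersurface carries the twisted Virasoro--Kac--Moody algebra (\ref{alg}), with central terms (\ref{cent}) and zero modes (\ref{zero}).}

\subsection{The entropy}

We take $\gamma>0$ and remove the twist as in \cite{adgo}. Let $\tilde L_m=L_m-iwmP_m$. By (\ref{alg}), the central terms of $[\tilde L_m,P_{-m}]$ and $[\tilde L_m,\tilde L_{-m}]$ are respectively
\be\label{w}
-i\lambda(1-2\gamma w)\,m^2,\qquad 2\lambda(w-\gamma w^2)\,m^3 .
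\ee
The first vanishes only for $w=1/2\gamma$. The second is then $cm^3/12$, where
\be\label{c}
c=\frac{6\lambda}{\gamma}=\frac{3A}{4\pi G\gamma}.
\ee
The zero modes are unchanged.

We use the following result (\cite{dhh}, Eqs.~(48) and (49)). Consider a warped conformal field theory with central charge $c$ and level $\kk$. Suppose that its vacuum has $L_0^{vac}=(P_0^{vac})^2/\kk-c/24$ and dominates the partition function after the modular transformation. Then the asymptotic entropy is
\be\label{cardy}
S=-\frac{4\pi i\,P_0P_0^{vac}}{\kk}+2\pi\sqrt{\frac c6\left(L_0-\frac{P_0^2}{\kk}\right)} .
\ee

Our physical assumption is that the states of $\Sigma$ belong to such a theory, with a vacuum annihilated by $P_1$ and by $L_{\pm1}$. The $L_n$ are distinguished geometrically, since their vector fields are those tangent to $\Sigma$. Applying $[L_1,L_{-1}]=2L_0$ and $[L_{-1},P_1]=-P_0-i\lambda$ to the vacuum, we find
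\be\label{vac}
L_0^{vac}=0,\qquad P_0^{vac}=-i\lambda .
\ee
These values obey the required relation, because $(P_0^{vac})^2/\kk=\lambda/4\gamma=c/24$. The value $L_0^{vac}=0$ is the one adopted in \cite{acd}. A negative level and an imaginary vacuum charge are usual for warped theories which describe gravity \cite{dhh,as}.

We apply (\ref{cardy}) in the range
\be\label{range}
\gamma>|j|,\qquad p>0,\qquad p^2+4\gamma j>0 ,
\ee
which contains all sufficiently large $\gamma$. From (\ref{cent}), (\ref{zero}) and (\ref{c}) we have
\be
L_0-\frac{P_0^2}{\kk}=\frac{c}{24}\,(p^2+4\gamma j).
\ee
A constant rescaling of $v$ changes $\gamma$ and leaves $j$ and $\bar\theta/\bar\mu$ fixed. So for a macroscopic surface we may choose $1\ll\gamma\ll A/G$, where $c$ is large and the state is in the Cardy regime.

Substituting in (\ref{cardy}), we obtain
\be\label{x}
S=\frac{A}{4G}\,x,\qquad x=\frac{p+\sqrt{p^2+4\gamma j}}{2\gamma}.
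\ee
The number $x$ is positive, and it is the larger root of $\gamma x^2-px-j=0$. With $p$ from (\ref{zero}) this equation is
\be\label{quad}
(1-x)(\gamma x+j)=\bar\theta\,x .
\ee
Since $\gamma x+j=\bar\mu x+j(1-x)$, it can also be written as
\be\label{x2}
x=1-\frac{\bar\theta}{\bar\mu}+\frac{j}{\bar\mu}\,\frac{(1-x)^2}{x}.
\ee
For $j=0$ this is (\ref{main}). For $j\neq0$ the last term is of second order in $\bar\theta$.

\subsection{Trapping horizons}

If $\bar\theta=0$, the roots of (\ref{quad}) are $1$ and $-j/\gamma<1$, so $x=1$. Conversely, $x=1$ in (\ref{quad}) implies $\bar\theta=0$.

Suppose now that $\theta\neq0$ at some point of $\Sigma$. Multiplying $\ell$ by a positive function multiplies $\theta$ by the same function. Taking this function sufficiently peaked at that point, we get $\bar\theta\neq0$. By (\ref{shift}) we can then satisfy (\ref{adm}) and (\ref{range}), and we obtain $x\neq1$.

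We conclude that {\it the entropy (\ref{cardy}) equals $A/4G$ for all angles and times obeying (\ref{adm}) and (\ref{range}) if and only if $\Sigma$ is marginal, $\theta=0$.}

This applies to every section of a trapping horizon, with $\N$ generated by the null normal of zero expansion. The horizon may be spacelike, timelike or null. Its shear, its angular momentum and the flux through it are arbitrary.

For the FRW metric (\ref{frw}) the construction is explicit. Consider the sphere $r'=(da/dt)\,r$ at a time $t_0$ with $H_0=H(t_0)>0$. The hypersurface $\N$ is generated by $\pa_t-a^{-1}\pa_\psi$, which has
\be
\kappa=H,\qquad \theta=2\left(H-\frac{r'}{ar}\right),\qquad \omega_i=0,\qquad\sigma_{ij}=0 .
\ee
On the sphere $\theta=0$. We take the azimuth for $\phi$ and put $v=H_0(t-t_0)/\gamma$, which satisfies (\ref{adm}). With the horizon radius $R_h=ar$ we find
\be
c=\frac{3R_h^2}{G\gamma},\qquad \kk=-\frac{2\gamma R_h^2}{G},\qquad L_0=0,\qquad P_0=\frac{\gamma R_h^2}{2G}.
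\ee
Each term of (\ref{cardy}) is $\pi R_h^2/2G$, and therefore
\be\label{Sfrw}
S=\frac{\pi}{G\,(H^2+k/a^2)} .
\ee
For the other marginal spheres, including those with $H_0\leq0$, we take the appropriate null normal and fix $v$ by (\ref{shift}). Thus (\ref{Sfrw}) holds for every $a(t)$ and every $k$, whenever the horizon exists. The result of \cite{iofa} is the case $k=0$, $H=const$.

\subsection{Expanding null surfaces}

Let $\N$ be arbitrary and $d\geq2$. Under $\ell\to N\ell$ we have $\mu\to N\mu+\ell^a\pa_aN$. Hence there is a time $V$ on $\N$ for which $\pa_V$ has $\mu=0$. This is the dressing time of \cite{cfl}.

At the cut $V=V_0>0$ we put $V=V_0e^{\gamma v}$. Then
\be
\mu=\gamma,\qquad \bar\theta=\frac{\gamma V}{A}\,\frac{dA}{dV}.
\ee
We choose an angle with $j=0$ and apply (\ref{shift}) with $b=-\omega_\phi$. This ensures (\ref{adm}) and changes neither $\bar\theta$ nor $\bar\mu$. From (\ref{x2}) we find that {\it the warped Cardy entropy of the cut is exactly}
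\be\label{dyn}
S=\frac1{4G}\left(A-V\frac{dA}{dV}\right).
\ee
Conditions (\ref{range}) here say only that the right-hand side is positive. Up to the factor $2\pi$, (\ref{dyn}) is the boost charge which was proposed as an entropy in \cite{cfl}.

For $\mu=0$ the Raychaudhuri equation reads $\pa_V^2\sqrt q=-\sqrt q\,(\sigma^2+R_{VV})$, where $\sigma$ is the shear of $\pa_V$. Therefore, as in \cite{cfl},
\be
\frac{dS}{dV}=\frac{V}{4G}\oint\left(\sigma^2+R_{VV}\right).
\ee
With the Einstein equations and the null energy condition, the Cardy entropy thus obeys the second law arbitrarily far from equilibrium.

Finally, let $\N$ be a perturbed bifurcate Killing horizon, with $V=0$ at the bifurcation surface of the background. Since $dA/dV$ is of first order, to this order we may replace $V$ in (\ref{dyn}) by the affine parameter. Then (\ref{dyn}) is the entropy of Hollands, Wald and Zhang, which equals the area of the apparent horizon divided by $4G$ \cite{hwz}. By (\ref{x2}) this remains true for $j\neq0$. So the algebra on the event horizon and the algebra on the trapping horizon give the same entropy to first order, although the areas of the two surfaces differ at this order.

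\section{Conclusions}

We have shown that the Killing vector method reaches the FRW trapping horizon only in de Sitter space. Volume-preserving diffeomorphisms of a null hypersurface have no such limitation. They give a Virasoro--Kac--Moody algebra at every closed cut, and its warped Cardy entropy is (\ref{x}). The question in \cite{iofa} about other trapping horizons is answered in full: this algebra gives $A/4G$ for all of them.

The calculation also singles out marginal surfaces. They are the only cuts for which the entropy equals $A/4G$ for every choice of time. On other cuts the expansion shifts the zero mode $P_0$, and this shift produces the dynamical correction to the area law with the coefficient required by thermodynamics.

The result rests on the boundary condition (\ref{bc}), the bracket (\ref{Om}) and the assumption of Sect.~4.2. We have not constructed the quantum theory, which at negative level is not unitary. As in \cite{carlip,mp,iofa}, the central terms depend on the metric through $A$, and we do not claim that the charges are integrable on a phase space containing radiation.

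\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Derivation of (\ref{key})}

For the metric (\ref{gnc}), $\sqrt{-\det g_{ab}}=\sqrt q$. On $\N$ the non-zero components of the inverse metric are $g^{v\rho}=1$ and $g^{ij}=q^{ij}$. The covariant components of $\xi$ are
$$
\xi_\rho=\xi^v,\qquad \xi_v=\xi^\rho-2\rho\,(\kappa\xi^v+\omega_i\xi^i),\qquad
\xi_i=q_{ij}\xi^j-2\rho\,\omega_i\xi^v .
$$
Using (\ref{W}), and $\xi_v=0$ on $\N$, we obtain
\begin{align}
8\pi G\,Q^{\rho v}&=\tfrac12(\pa_v\xi_\rho-\pa_\rho\xi_v)
=\dot f+(\kappa+\tfrac12\theta)f+\omega\cdot Y+\tfrac12D\cdot Y,\label{A1}\\
8\pi G\,Q^{\rho i}&=\tfrac12q^{ij}(\pa_v\xi_j-\pa_j\xi_v)=\tfrac12\dot Y^i+\theta^i_{\,j}Y^j .\label{A2}
\end{align}
The current through $\N$ contains only derivatives along $\N$:
\be
J=J^\rho=(\pa_v+\theta)Q^{\rho v}+D_iQ^{\rho i}.
\ee

We use the relation $\pa_v(D\cdot Y)=D\cdot\dot Y+Y\cdot D\theta$ and the Damour equation in its geometric form \cite{gj},
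\be
R_{vi}=\dot\omega_i+\theta\omega_i-D_i(\kappa+\theta)+D_j\theta^{\,j}_i .
\ee
In $J-\F$ the terms with $\dot\omega_i+\theta\omega_i$, $D_j\theta_i^{\,j}$ and $\sigma^{ij}D_iY_j$ cancel. What remains is
\begin{align}
8\pi G\,\hat J={}&\ddot f+(\kappa+\tfrac32\theta)\dot f+Bf+\omega\cdot\dot Y+D\cdot\dot Y\nonumber\\
&+Y\cdot D\mu+\left(\tfrac12+\tfrac1d\right)D\cdot(\theta Y),\label{A5}
\end{align}
where $B=(\pa_v+\theta)(\kappa+\frac12\theta)-R_{vv}-\sigma^2$. The function $B$ drops out of (\ref{Om}) by antisymmetry.

The commutator $[\xi_1,\xi_2]$ has the components $f_{12}$ and $[Y_1,Y_2]+f_1\dot Y_2-f_2\dot Y_1$. From (\ref{A1}),
\begin{align}
8\pi G\,Q\big[[\xi_1,\xi_2]\big]=\oint\Big\{&f_1\ddot f_2+\dot Y_1\cdot Df_2+Y_1\cdot D\dot f_2
+f_1\,\omega\cdot\dot Y_2+\tfrac12\,\omega\cdot[Y_1,Y_2]\nonumber\\
&+(\kappa+\tfrac12\theta)(f_1\dot f_2+Y_1\cdot Df_2)-(1\leftrightarrow2)\Big\}.\label{A6}
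\end{align}
From (\ref{A5}), integrating the two divergences by parts,
\begin{align}
8\pi G\oint(f_1\hat J_2-f_2\hat J_1)=\oint\Big\{&f_1\ddot f_2+(\kappa+\tfrac32\theta)f_1\dot f_2
+f_1\,\omega\cdot\dot Y_2+\dot Y_1\cdot Df_2\nonumber\\
&-f_2\,Y_1\cdot D\mu+\left(\tfrac12+\tfrac1d\right)\theta\,Y_1\cdot Df_2-(1\leftrightarrow2)\Big\}.\label{A7}
\end{align}
Subtracting (\ref{A7}) from (\ref{A6}) and using $\kappa-\theta/d=\mu-\theta$, we obtain (\ref{key}).

For the vector fields (\ref{xi}), every divergence discarded above is that of a vector parallel to $\pa_\phi$. It integrates to zero on each $\phi$ circle separately.

\subsection*{Existence of an angle}

For $d=1$ the angle is the rescaled arc length. If $\Sigma$ is diffeomorphic to a sphere, Moser's theorem \cite{moser} gives an area-preserving diffeomorphism onto a round sphere, and we can pull back the azimuth.

For any $\Sigma$ with $d\geq2$, each point has a neighborhood with coordinates in which $\sqrt q=1$: we replace $y^1$ by $\int\sqrt q\,dy^1$. Up to a set of zero area, $\Sigma$ is a finite disjoint union of open sets, each relatively compact in such a chart. By the Vitali covering theorem, each of these sets is filled by disjoint coordinate balls, again up to zero area. In each ball we take for $\phi$ the polar angle in the $(y^1,y^2)$ plane about the center. This defines an angle on $\Sigma$.

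To obtain $j=0$, we reverse the sign of $\phi$ inside the concentric balls of relative radius $s$. As $s$ goes from $0$ to $1$, $j$ changes continuously into $-j$. So it vanishes for some $s$.

\subsection*{Comparison with stationary horizons}

For the BTZ black hole with AdS radius $l$, let $\phi$ be the co-rotating angle, and let $u$ be the usual chiral coordinate $\varphi+t/l$. Then $\mu=(r_+-r_-)/l$ and $j=-r_-/l$, so $\gamma=r_+/l$. With $A=2\pi r_+$, Eq.~(\ref{c}) gives the Brown--Henneaux value $c=3l/2G$.

For the Kerr black hole we put $G=1$, and denote the angular momentum by $J_K$. The temperatures used in \cite{acd} are $T_{L,R}=M(r_+\pm r_-)/4\pi J_K$. We take the co-rotating azimuth for $\phi$, and the Killing time multiplied by the angular velocity of the horizon for $v$. Then
\be
\mu=2\pi T_R,\qquad \gamma=2\pi T_L,\qquad \lambda=J_K/w,\qquad w=\frac1{2\pi(T_L+T_R)} .
\ee
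On the horizon the two families of vector fields in \cite{acd} are $\xi(T,\,\gamma wT-wT')$ and $-w\,\xi(0,f)$. By (\ref{w}), the $m^3$ term of the first family has the coefficient
\be
2\lambda(w-\gamma w^2)=\frac{2J_KT_R}{T_L+T_R}.
\ee
By (\ref{alg}), the term linear in $m$ of the second family has the coefficient
\be
\tfrac12\kk w^2=-\frac{2J_KT_L}{T_L+T_R}.
\ee
These agree with the Iyer--Wald central terms in Eqs.~(3.19) and (3.21) of \cite{acd}. The counterterm which is added to them there is not needed in our calculation of the entropy.

\end{document}
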